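\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\flip}{\mathrm{flip}}
\newcommand{\hJ}{\hat J}
\newcommand{\bK}{\bar K}
\begin{document}

\title{\bf The elliptic quantum algebra $A_{q,p}(\widehat{sl_n})$ at arbitrary level: bosonization and determinant formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fan, Hou, Shi and Yang bosonized $A_{q,p}(\widehat{sl_n})$ at level one. We realize the relation $RLL=LLR^*$ on graded free boson modules at every complex level, for every Belavin R-matrix and all nomes $|p|,|p^*|<1$, and we compute exactly how these modules depend on the nome. The Gram determinant of the ordered monomials in the modes of $L$ is the trigonometric Shapovalov determinant divided by explicit powers of $1-p^m$ and $1-p^{*m}$. Foda et al had observed a factorization for $n=2$ in low degrees. A second product formula governs the states created by type I vertex operators. Neither formula has an exceptional nome. The proofs rest on an algebra of $n$ $q$-oscillators whose inverse Gram matrix is the elliptic twistor.
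\end{abstract}

\section{Introduction}

The vertex operator method treats the space of states of a solvable lattice model as a module over a quantum algebra \cite{JM}. For the eight-vertex model this is the elliptic algebra of Foda et al \cite{F1}, defined by $RLL=LLR^*$. Fan, Hou, Shi and Yang \cite{FHSY} extended the definition to Belavin's $Z_n$ symmetric R-matrix \cite{Bel}. They bosonized the algebra at level one by applying the face-vertex correspondence to the free fields of a face model. Their space is a sum of Fock spaces over two weight lattices, with auxiliary generic parameters, rather than a highest weight module.

Highest weight modules were studied for $n=2$ in \cite{F2}. There a set of ordered monomials was shown to span the Verma module and was conjectured to be a basis. Its Gram determinants were found to factorize in low degrees. Fr\o nsdal \cite{Fro} and Jimbo, Konno, Odake and Shiraishi \cite{JKOS} then obtained the algebra from $U_q(\widehat{sl_n})$ by a twistor; see also \cite{ABRR} and, for general diagram automorphisms, \cite{ES}. This gives modules of any level as formal series in $p^{1/n}$. The computation of the twistor on highest weight modules was posed as a problem in \cite{JKOS}. Explicit free fields were found for $n=2$ at level one and special nomes \cite{Shi}, and at arbitrary level for the currents of the face type algebra \cite{CD,Koj}.

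In this paper we show that the twistor is the inverse Gram matrix of an algebra of $q$-oscillators, and that the determinant of this matrix is, up to a constant, independent of $q$. This leads to three results, valid for all $n$, all complex levels and all Belavin matrices.
\begin{itemize}
\item Theorem 1 gives a bosonization on a graded module, at numerical values of the nome, with an irreducibility criterion.
\item Theorem 2 gives the Gram determinant of the ordered monomials in every degree. For $n=2$ it proves the factorization observed in \cite{F2}, and the conjectured linear independence for all $|p|,|p^*|<1$.
\item Theorem 3 gives the determinant of the operator that carries the states created by trigonometric vertex operators to those created by elliptic ones.
\end{itemize}
For formal $p$ and the usual Belavin matrix, the existence statement in Theorem 1 follows from \cite{JKOS} and the free fields of \cite{AOS}. The main new results are the oscillator description and Theorems 2 and 3.

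Several ideas are borrowed. The difference equation for the twistor, its cocycle identity and the dressing of $L$-operators and vertex operators come from \cite{JKOS,ABRR,ES}. Our proof of the cocycle identity adapts the fusion argument of \cite{EV}. For the face type twistor the link with the Shapovalov form of Verma modules is known \cite{EV,Mud}. Our oscillators deform Kashiwara's $q$-bosons \cite{Kas}, and the rescaling of the generators is of the kind used by Sevostyanov \cite{Sev}. The ordering of monomials extends that of \cite{F2}.

Section 2 describes the model and the algebra. Section 3 gives the bosonization and states the theorems, which are proved in Section 4. We then discuss what remains open. The Appendix contains two calculations.

\section{The model and the elliptic algebra}

Let $n\ge2$, let $\kappa$ be coprime to $n$, and let $\omega=e^{2\pi i/n}$. Fix $w$ with ${\rm Im}\,w>0$ and write $q^x=e^{\pi iwx}$. For complex $r$ and $c$ put
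\[
P=q^{2r/n},\quad P^*=q^{2(r-c)/n},\quad p=P^n,\quad p^*=P^{*n}=pq^{-2c}.
\]
We assume $|p|,|p^*|<1$. Let $V$ have the basis $v_a$, $a\in\Z_n$, with matrix units $e_{ab}$. Set $gv_a=\omega^av_a$, $hv_a=v_{a-1}$, $I_\alpha=g^{\alpha_2}h^{\alpha_1}$ and
\[
\vartheta_\alpha(u)=\sum_{m\in\Z+\frac12+\frac{\alpha_1}n}\exp\pi i\Bigl\{m^2rw+2m\bigl(u+\tfrac12+\tfrac{\kappa\alpha_2}n\bigr)\Bigr\}.
\]
With $\xi=q^{2v/n}$ and $z=\xi^n$, Belavin's matrix is
\begin{equation}\label{bel}
\bar R(\xi)=\frac{\vartheta_0(w)}{\vartheta_0(vw+w)}\sum_{\alpha\in\Z_n^2}
\frac{\vartheta_\alpha(vw+w/n)}{n\,\vartheta_\alpha(w/n)}\,I_\alpha\otimes I_\alpha^{-1}.
\end{equation}
It is understood as a limit when $q^2\in p^{\Z}$. The matrix of \cite{FHSY} is the case $\kappa=1$. With $(x;t)=\prod_{k\ge0}(1-xt^k)$ we normalize it by
\begin{equation}\label{Rplus}
R^+(\xi)=q^{\frac1n-1}f(z)\prod_{k\ge1}\frac{f(p^kz)}{f(p^k/z)}\,\bar R(\xi),\qquad
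f(z)=\frac{(q^2z;q^{2n})(q^{2n-2}z;q^{2n})}{(z;q^{2n})(q^{2n}z;q^{2n})}.
\end{equation}
Let $R^{*+}$ be the same matrix with $r$ replaced by $r-c$.

\medskip\noindent{\bf Definition.} {\it A representation of $A_{q,p}(\widehat{gl_n})$ of level $c$ is a graded space $M=\bigoplus_{d\ge0}M_d$ with a matrix $L(\zeta)=\sum_mL[m]\zeta^{-m}$ of operators, where $L_{ab}[m]$ lowers the degree by $m$ and vanishes unless $b=a-m$. The matrix elements of $L_1(\zeta_1)\cdots L_k(\zeta_k)$ must converge for $|\zeta_1|\gg\dots\gg|\zeta_k|$, continue meromorphically, and satisfy}
\begin{equation}\label{RLL}
R^+(\zeta_1/\zeta_2)L_1(\zeta_1)L_2(\zeta_2)=L_2(\zeta_2)L_1(\zeta_1)R^{*+}(\zeta_1/\zeta_2).
\end{equation}

Suppose in addition that
\begin{equation}\label{nonres}
p^k,\ p^{*k}\notin q^{2\Z}\qquad(k\ge1).
\end{equation}
Then the joint kernel of the matrices $\bar R_{a,a+1}(q^{2/n})$ on $V^{\otimes n}$ is a line $\C\,\Omega(p)$; see Section 4.2. We call $M$ a representation of $A_{q,p}(\widehat{sl_n})$ if
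\begin{equation}\label{qdet}
L_1(\zeta)L_2(q^{-2/n}\zeta)\cdots L_n(q^{-2(n-1)/n}\zeta)\,\Omega(p^*)={\rm const}\cdot\Omega(p)
\end{equation}
with a nonzero constant. For $\kappa=1$ the vector $\Omega$ is the antisymmetric tensor, and the constant is the quantum determinant \cite{RT,FIR}. Its value can be changed by rescaling $L$.

\medskip\noindent{\bf Remark.} Scalar factors independent of $p$ cancel in (\ref{RLL}). In \cite{FHSY} the matrix $R^*$ carries a further scalar $\Delta_n^2$, equal to $1$ for $n=2$. We omit it, as in \cite{JKOS,FIR}. It is a power of $z$ times a ratio $\varphi(z)/\varphi(1/z)$, so it can be restored in (\ref{RLL}) by multiplying $L$ by an exponential of one more free boson.

\section{Bosonization of the algebra at arbitrary level}

Let $e_i,f_i,t_i$ ($i\in\Z_n$) be the Chevalley generators of $U_q(\widehat{sl_n})$. A weight is a vector $\lambda=(\lambda_i)\in\C^n$, on which $t_i=q^{\lambda_i}$. Its level is $c=\sum\lambda_i$.

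Awata, Odake and Shiraishi \cite[Cor.~2, Prop.~6]{AOS} write the Drinfeld currents at any level as finite sums of normal ordered exponentials of $n^2-1$ free bosons. The $e_i$ and $f_i$ are modes of these currents or iterated $q$-commutators of modes \cite[(2.30)--(2.34)]{AOS}. For each $\lambda$ there is a Fock vacuum $|\lambda\rangle$ of weight $\lambda$ that is killed by all $e_i$. Let $M=\bigoplus M_d$ be the module it generates, graded so that the $f_i$ have degree one. Let $\langle\lambda|$ take the coefficient of $|\lambda\rangle$. Everything below holds equally for any graded quotient $M$ of a Verma module, for example the irreducible level one modules on the Fock spaces of \cite{FJ}.

We first rescale the generators. The weights of level zero are spanned by the $\varepsilon_a$, where $(\varepsilon_a)_i=\delta_{a,i}-\delta_{a,i+1}$ and $(\varepsilon_a,\varepsilon_b)=\delta_{ab}-1/n$. Put $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$, and let $\tau$ shift all indices by $\kappa$. Define a bilinear form by $B(\varepsilon_{a+s\kappa},\varepsilon_a)=(2s-1-n)/n$ for $1\le s\le n$. Then
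\begin{equation}\label{Bform}
B(\lambda,\mu)+B(\mu,\lambda)=2(\lambda,\mu),\qquad B(\tau\mu,\lambda)=-B(\lambda,\mu).
\end{equation}
On a vector of weight $\lambda$, with $\bar\lambda=(\lambda_i-c/n)$, set
\[
K_i=q^{c/n+B(\bar\lambda,\alpha_i)},\qquad \bK_i=q^{c/n+B(\alpha_i,\bar\lambda)},\qquad s_i=(K_i/\bK_i)^{1/4},
\]
and put $E_i=(q-q^{-1})s_ie_i$, $F_i=s_if_i$. These generate a Hopf algebra $U$ with
\begin{gather*}
[E_i,F_j]=\delta_{ij}(K_i-\bK_i^{-1}),\qquad K_i\bK_{i+\kappa}=\gamma:=q^{2c/n},\\
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes\bK_i^{-1}+1\otimes F_i .
\end{gather*}
Its coproduct is the usual one conjugated by the diagonal operator $q^{(B(\bar\lambda,\bar\mu)-B(\bar\mu,\bar\lambda))/4}$. Let $S$ be the antipode and $\epsilon$ the counit. Let $U^+$ and $U^-$ be the graded subalgebras generated by the $E_i$ and by the $F_i$. Let $V(\zeta)$ be $V$ with $e_i=\zeta e_{i,i+1}$, $f_i=\zeta^{-1}e_{i+1,i}$ and with $v_a$ of weight $\varepsilon_a$.

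We use the following known facts, rewritten for these generators.
\begin{enumerate}
\item[(F1)] \cite{Lus,Beck,Tan} The numbers $N(d)=\dim U^\pm_d$ are given by
\[
\sum_dN(d)t^d=\prod_{m\ge1}\frac{1-t^{nm}}{(1-t^m)^n}.
\]
The Drinfeld pairing of $U^-$ and $U^+$ is nondegenerate. Its canonical element $\Theta=1+\sum F_i\otimes E_i+\cdots$ is $\tau\otimes\tau$ invariant and satisfies
\begin{equation}\label{theta}
(E_i\otimes1+\bK_i^{-1}\otimes E_i)\Theta=\Theta\,\Delta(E_i).
\end{equation}
\item[(F2)] \cite{Lus,FR} Let $X$ be a tensor product of modules $V(\zeta_j)$. Let $Y$ be another such product or a highest weight module, of level $c$. Let $X'$ be $X$ with all $\zeta_j$ multiplied by $q^{-c/n}$. Let $\Pi=q^{-B(\mu,\bar\lambda)}$ on the vectors of weight $(\lambda,\mu)$ in $Y\otimes X$. Then
\[
\check R_{X,Y}=\Theta^{-1}\Pi\circ\flip:\ X'\otimes Y\to Y\otimes X
\]
is an intertwiner, and $\check R_{X_1\otimes X_2,Y}=\check R_{X_1,Y}\check R_{X_2,Y}$.
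\item[(F3)] \cite{FR,FIR} On $V(\zeta_1)\otimes V(\zeta_2)$, with $\xi=\zeta_1/\zeta_2$, the matrix $\flip\circ\check R$ is $R^0=q^{1/n-1}f(z)\bar R^0(\xi)$, where
\[
\bar R^0=\sum_ae_{aa}\otimes e_{aa}+\sum_{a\ne b}\frac{(1-z)q^{1-\frac1n-B(\varepsilon_a,\varepsilon_b)}e_{aa}\otimes e_{bb}+(1-q^2)\xi^{[b-a]}e_{ab}\otimes e_{ba}}{1-q^2z}.
\]
Here $[b-a]\in\{1,\dots,n-1\}$ is the residue of $b-a$. We have $\bar R^0(1)=\flip$ and $\bar R^0(\xi)\bar R^0_{21}(1/\xi)=1$.
\item[(F4)] The joint kernel of the $\bar R^0_{a,a+1}(q^{2/n})$ is a trivial submodule $\C\Omega_0$ of $V(\zeta)\otimes V(q^{-2/n}\zeta)\otimes\cdots$ ($n$ factors). The nonzero components of the $q$-antisymmetric tensor $\Omega_0$ are exactly those with distinct indices.
\item[(F5)] \cite[\S4.1]{Jos} The pairing $\langle\lambda|uy|\lambda\rangle$ of $u\in U^+_d$ and $y\in U^-_d$ has determinant
\[
{\rm Sh}_d(\lambda)=\prod_{\beta>0}\prod_{j\ge1}\bigl(1-q^{2(\lambda+\rho,\beta)-j(\beta,\beta)}\bigr)^{{\rm mult}(\beta)\,N(d-j\,{\rm ht}\beta)},
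\]
where $\beta$ runs over the positive affine roots. This holds up to an exponential in $\lambda$ and the determinant of the Drinfeld pairing, which is nonzero by (F1).
\end{enumerate}

Let $\sigma$ be the endomorphism $F_i\mapsto PF_{i+\kappa}$ of $U^-$. On tensors it will act in the first factor. Since $\sigma^n=p^d$ on $U^-_d$, the equation $J=\sigma(\Theta J)$ has a unique solution $J(P)=\sum_dJ_d$ with $J_d\in U^-_d\otimes U^+_d$ and $J_0=1$, namely
\begin{equation}\label{rec}
J_d=\frac{\sigma+\sigma^2+\dots+\sigma^n}{1-p^d}\sum_{k=1}^d\Theta_kJ_{d-k}.
\end{equation}
This is the twistor. Put $\hJ=\Theta J$, and define
\begin{equation}\label{L}
L_X=J(P)_{M,X}^{-1}\,\check R_{X,M}\,J(P^*)_{X',M}=\hJ(P)^{-1}_{M,X}\;\Pi\;J(P^*)_{X',M},\qquad L(\zeta)=L_{V(\zeta)}.
\end{equation}
In the last expression we drop the flip and regard $L_X$ as a matrix of operators on $M$. The left factor contains only $F$'s acting on $M$, and the right factor only $E$'s. So on each $M_d$, each mode of $L$ is a finite sum of products of modes of the bosonic currents.

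\begin{theorem}
For all $n,\kappa,c$ and $|p|,|p^*|<1$, formula {\rm(\ref{L})} makes $M$ a representation of $A_{q,p}(\widehat{gl_n})$. Under {\rm(\ref{nonres})} it is a representation of $A_{q,p}(\widehat{sl_n})$. It is irreducible if and only if $M$ is irreducible over $U_q(\widehat{sl_n})$. In particular it is irreducible if ${\rm Sh}_d(\lambda)\ne0$ for all $d$.
\end{theorem}

A {\it word} is a sequence $I=((a_1,m_1),\dots,(a_k,m_k))$ with $0\le a_j<n$ and $m_j\ge0$. Its degree is $\sum m_j$. We call it {\it reduced} if
\begin{itemize}
\item $m_1\ge\dots\ge m_k\ge1$, and $a_j\le a_{j+1}$ whenever $m_j=m_{j+1}$;
\item for no $m$ do all the $n$ letters $(0,m),\dots,(n-1,m)$ occur.
\end{itemize}
By (F1) there are $N(d)$ reduced words of degree $d$. For these, writing $L_a[m]=L_{a,a-m}[m]$, put
\[
|I\rangle=L_{a_1}[-m_1]\cdots L_{a_k}[-m_k]|\lambda\rangle,\qquad
\langle I|=P^{*-d}\langle\lambda|L_{a_k}[m_k]\cdots L_{a_1}[m_1].
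\]
For $n=2$ these are the monomials of \cite{F2}. Finally set
\[
Z_d(p)=\prod_{m\ge1}\ \prod_{j\ge1,\ n\nmid j}(1-p^m)^{N(d-jm)}.
\]

\begin{theorem}
The vectors $|I\rangle$ of degree $d$ span $M_d$. In a Verma module they form a basis. Their Gram determinant is
\[
\det\bigl(\langle I|I'\rangle\bigr)=C_d\,\frac{{\rm Sh}_d(\lambda)}{Z_d(p)\,Z_d(p^*)},
\]
where $C_d\ne0$ does not depend on the nome.
\end{theorem}

Now let $\Phi^0(\zeta):M\to M'\otimes V(\zeta)$ and $\Psi^{*0}(\zeta):V(\zeta)\otimes M\to M'$ be $U$-intertwiners between highest weight modules of level $c$. The elliptic vertex operators of type I and type II are
\[
\Phi(\zeta)=J(P)^{-1}_{M',V}\,\Phi^0(\zeta),\qquad \Psi^*(\zeta)=\Psi^{*0}(\zeta)\,J(P^*)_{V,M}.
\]
On $V(\zeta_1)\otimes\dots\otimes V(\zeta_k)$ put ${\bf J}_k=J_{1,2\ldots k}J_{2,3\ldots k}\cdots J_{k-1,k}$. It is a power series in the ratios $\zeta_{a+1}/\zeta_a$ with constant term $1$. Write $J(P)^{-1}=\sum y\otimes u$ and define $Q=\sum y\,S(u)$. This operator preserves the degree of any highest weight module.

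\begin{theorem}
For any chain of type I vertex operators,
\[
\Phi_1(\zeta_1)\cdots\Phi_k(\zeta_k)|\lambda\rangle={\bf J}_k(P)^{-1}\,Q\,\Phi^0_1(\zeta_1)\cdots\Phi^0_k(\zeta_k)|\lambda\rangle .
\]
On any highest weight module $M$ of level $c$,
\[
\det\bigl(Q|_{M_d}\bigr)=\prod_{m\ge1}\ \prod_{j\ge1,\ n\nmid j}\left(\frac{1-p^{*m}}{1-p^m}\right)^{\dim M_{d-jm}}.
\]
Hence in each degree the elliptic vertex operators create exactly as many independent states as the trigonometric ones.
\end{theorem}

\section{Oscillators, exchange relations and determinants}

\subsection{The oscillator algebra}

In this subsection $P$ is any complex number such that $p$ is not a root of unity. The value $P=0$, where $J=1$, is allowed.

For $y\in U^-$, the triangular decomposition defines $\partial_iy$ and $\bar\partial_iy$ in $U^-$ by
\[
[E_i,y]=K_i\,\partial_iy-\bK_i^{-1}\,\bar\partial_iy .
\]
Put $k_i=\Ad\bK_i=\Ad K_{i-\kappa}^{-1}$. Both $\bar\partial_i$ and $\partial_{i-\kappa}$ obey the rule $\partial(xy)=\partial(x)y+k_i(x)\partial(y)$. So does
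\[
D_i=D_i^P=\bar\partial_i-P\,\partial_{i-\kappa}.
\]
Thus $U^-$ is a Fock space for the oscillator relations
\begin{equation}\label{osc}
D_iF_j-q^{-B(\alpha_i,\alpha_j)}F_jD_i=\delta_{ij}-P\,\delta_{i-\kappa,j},\qquad D_i1=0.
\end{equation}
On tensors we let $\partial_i,\bar\partial_i,D_i,k_i$ act in the first factor, and write $E_i$ for $1\otimes E_i$. Comparing the coefficients of $\bK_i^{-1}$ and $K_i$ in (\ref{theta}) gives
\begin{equation}\label{dtheta}
\bar\partial_i\Theta=E_i\Theta,\qquad \partial_{i-\kappa}\Theta=k_i(\Theta)E_{i-\kappa}.
\end{equation}
Choose a basis of $U^+_d$ consisting of monomials $E_{\bf i}=E_{i_1}\cdots E_{i_d}$, and a basis $\{y\}$ of $U^-_d$. The Gram matrix of the oscillators is $\Gamma_d(P)_{{\bf i},y}=D_{i_d}\cdots D_{i_1}y$. It is polynomial in $P$.

\begin{lemma}
{\rm(i)} $D_iJ=PE_{i-\kappa}J$ and $D_i\hJ=E_i\hJ$.

{\rm(ii)} The tensors $\hJ_d$ and $(\hJ^{-1})_d$ are nondegenerate. The $D_i$ have no common kernel in $U^-_d$ for $d>0$.

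{\rm(iii)} $\hJ_d=\sum_{y,{\bf i}}(\Gamma_d^{-1})_{y,{\bf i}}\;y\otimes E_{\bf i}$.
\end{lemma}

\begin{proof}
(i) Put $W_i=D_iJ-PE_{i-\kappa}J$. The Leibniz rule and (\ref{dtheta}) give
\[
D_i\hJ-E_i\hJ=k_i(\Theta)W_i .
\]
Since $J=\sigma\hJ$ and $D_{i+\kappa}\sigma=P\sigma D_i$, it follows that $W_{i+\kappa}=P\sigma\bigl(k_i(\Theta)W_i\bigr)$. Suppose that $e$ is the lowest degree of the first factor in which some $W_i$ is nonzero. In that degree $W_{i+\kappa}=P\sigma W_i$. After $n$ steps we get $W_i=p^{e+1}W_i$, a contradiction.

(ii) For $\phi\in(U^+_d)^*$ put $\hJ(\phi)=(1\otimes\phi)\hJ$. By (i), $D_i\hJ(\phi)=\hJ(\phi(E_i\,\cdot))$. Let $d>0$, and suppose that all $D_i$ kill $\hJ(\phi)$. By induction on $d$, $\phi(E_i\,\cdot)=0$ for all $i$, so $\phi=0$. Thus $\phi\mapsto\hJ(\phi)$ is injective, hence bijective, and the $D_i$ have no common kernel. Applying $D_i$ to $\hJ\hJ^{-1}=1$ gives $D_i\hJ^{-1}=-k_i(\hJ^{-1})E_i$. The same induction then applies to $\hJ^{-1}$.

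(iii) By (i), $D_{i_d}\cdots D_{i_1}\hJ_d=E_{\bf i}$.
\end{proof}

\begin{lemma}
In fixed bases,
\[
\frac{\det\hJ_d(P)}{\det\hJ_d(0)}=\frac{\det(\hJ^{-1})_d(P)}{\det(\hJ^{-1})_d(0)}=\frac{\det\Gamma_d(0)}{\det\Gamma_d(P)}=\frac1{Z_d(p)} .
\]
\end{lemma}

\begin{proof}
The first and third ratios agree by Lemma 1(iii). Write $\hJ=(T\otimes1)\Theta$ with $T\in{\rm End}\,U^-$. Products of such tensors correspond to the convolution $*$ of linear maps, taken with the braided coproduct of $U^-$ in which the $F_i$ are primitive \cite{Lus}. So $T=\id*\sigma T$. The first two ratios are $\det T_d$ and $\det(T^{*-1})_d/\det(\id^{*-1})_d$.

The algebra $U^-$ is defined by Serre relations with coefficients in $\C[q^{\pm1}]$. It has the same graded dimension at our $q$, at generic $q$, and at $q=1$, where it is $U(\mathfrak n^-)$. Hence both ratios are rational functions of $q$ and $P$, regular at these values of $q$. Their denominators in $P$ are products of the $1-p^m$ with $m\le d$. By Lemma 1(ii) they have no zeros in $P$ off the zeros of these denominators. Only finitely many rational functions of $P$ of bounded degree have these properties and equal $1$ at $P=0$. So the ratios do not depend on $q$, and we may put $q=1$.

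Now $U(\mathfrak n^-)$ is cocommutative, and $T=\id*\sigma*\sigma^2*\cdots$ for small $P$. So $T$ is a coalgebra map, $T^{*-1}=\id^{*-1}\circ T$, and the two ratios agree. The map $T$ preserves the Poincar\'e--Birkhoff--Witt filtration. On ${\rm Sym}(\mathfrak n^-)$ it induces the algebra map that equals $(1-\sigma)^{-1}$ on $\mathfrak n^-$. A basis vector of degree $m$ occurs $\sum_{j\ge1}N(d-jm)$ times in the monomials of degree $d$. Therefore
\[
\det T_d=\prod_{m\ge1}\det(1-\sigma|\mathfrak n^-_m)^{-\sum_jN(d-jm)} .
\]
The space $\mathfrak n^-_m$ consists of the combinations of the $e_{a+m,a}$, taken traceless if $n\mid m$. On it $\sigma$ is $P^m$ times a cyclic shift of $a$. Thus $\det(1-\sigma|\mathfrak n^-_m)$ equals $1-p^m$ if $n\nmid m$, and $(1-p^m)/(1-P^m)$ if $n\mid m$. The denominators cancel exactly the terms with $n\mid j$, which leaves $1/Z_d(p)$.
\end{proof}

For example, when $n=d=2$, expanding the $4\times4$ determinant given by (\ref{osc}) yields a constant times $(1-p)^2(1-p^2)=Z_2(p)$.

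\begin{lemma}
Let the central element $\gamma$ be a number in the middle factor, and let $x^n$ and $(\gamma x)^n$ not be roots of unity. Then
\begin{equation}\label{coc}
(1\otimes\Delta)J(x)\cdot J_{23}(\gamma x)=(\Delta\otimes1)J(\gamma x)\cdot J_{12}(x).
\end{equation}
\end{lemma}

\begin{proof}
Both sides lie in $\prod_{d,e}U^-_d\otimes U\otimes U^+_e$, and each component is a finite sum. On the first two factors consider left multiplication by $\Delta(F_j)$ and the operator
\[
{\bf D}_i=(1\otimes\bK_i)\bigl(D^x_i\otimes1-x\,(1\otimes E_{i-\kappa})\bigr).
\]
The expression ${\bf D}_i\Delta(F_j)-q^{-B(\alpha_i,\alpha_j)}\Delta(F_j){\bf D}_i$ is a sum of four $q$-commutators. The one pairing $D_i$ with $1\otimes F_j$ vanishes, since $\bK_iF_j=q^{-B(\alpha_i,\alpha_j)}F_j\bK_i$. The one pairing $E_{i-\kappa}$ with $F_j\otimes\bK_j^{-1}$ vanishes by (\ref{Bform}). The other two add up to
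\[
(\delta_{ij}-x\delta_{i-\kappa,j})\bK_i\bK_j^{-1}-x\delta_{i-\kappa,j}\bK_i(K_j-\bK_j^{-1})=\delta_{ij}-\gamma x\,\delta_{i-\kappa,j}.
\]
This is (\ref{osc}) with $P=\gamma x$. Since ${\bf D}_iJ(x)=0$ by Lemma 1, we obtain
\begin{equation}\label{inter}
{\bf D}_i\bigl(\Delta(y)J(x)\bigr)=\Delta(D^{\gamma x}_iy)\,J(x)\qquad(y\in U^-).
\end{equation}
Let $Y$ be the right side of (\ref{coc}). By (\ref{inter}) and Lemma 1, ${\bf D}_iY=\gamma x(1\otimes1\otimes E_{i-\kappa})Y$. As $\gamma\bK_i^{-1}=K_{i-\kappa}$, this reads $D^x_iY=x(1\otimes\Delta E_{i-\kappa})Y$. The left side of (\ref{coc}) satisfies the same equation. In degree zero of the first factor both sides equal $J_{23}(\gamma x)$. The lowest component of their difference is killed by all $D^x_i$, so it vanishes by Lemma 1(ii).
\end{proof}

\subsection{Exchange relations}

Note that $P=\gamma P^*$ on $M$. Apply (\ref{coc}) to $X_1'\otimes X_2'\otimes M$, to $X_1'\otimes M\otimes X_2$ and to $M\otimes X_1\otimes X_2$:
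\begin{align*}
Y_1&:=J_{1,2M}(P^*)J_{2M}(P^*)=J_{12,M}(P^*)J_{12}(P^*),\\
Y_2&:=J_{1,M2}(P^*)J_{M2}(P)=J_{1M,2}(P)J_{1M}(P^*),\\
Y_3&:=J_{M1,2}(P)J_{M1}(P)=J_{M,12}(P)J_{12}(P).
\end{align*}
Since $\check R$ is an intertwiner,
\[
L_{X_2}=Y_2^{-1}\check R_{X_2,M}Y_1,\qquad L_{X_1}=Y_3^{-1}\check R_{X_1,M}Y_2 .
\]
These products are well defined. Let $\zeta_1,\zeta_2$ be the overall spectral parameters of $X_1,X_2$. Then $Y_1$, $Y_2$ and $\check R_{X_2,M}$ act on Laurent series in $\zeta_2$ whose coefficients are Laurent polynomials in $\zeta_1$. The remaining operators act on Laurent series in $\zeta_2$ whose coefficients are Laurent series in $\zeta_1$. By (F2) we get $L_{X_1}L_{X_2}=J_{12}(P)^{-1}L_{X_1\otimes X_2}J_{12}(P^*)$. By induction,
\begin{equation}\label{fus}
L_1(\zeta_1)\cdots L_k(\zeta_k)={\bf J}_k(P)^{-1}\,L_X\,{\bf J}_k(P^*),\qquad X=V(\zeta_1)\otimes\dots\otimes V(\zeta_k).
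\end{equation}

The matrix elements of $L_X$ are Laurent polynomials, because (\ref{L}) is normal ordered. For $|P|<1$ we have $J=\sigma\Theta\cdot\sigma^2\Theta\cdots$. By (F2) and (F3), ${\bf J}_k(P)$ is therefore a convergent product of matrices $(R^0)^{\pm1}$ and constant matrices. It is meromorphic in the ratios $\zeta_b/\zeta_a$, $a<b$. It is regular and invertible unless $p^j(\zeta_b/\zeta_a)^n\in q^{2\Z}$ for some $j\ge1$. This gives the convergence and continuation required in the Definition.

Since $\flip\circ\bar R^0$ is an intertwiner,
\[
R^0L_{V(\zeta_1)\otimes V(\zeta_2)}=L_{V(\zeta_2)\otimes V(\zeta_1)}R^0 .
\]
In Appendix A we prove
\begin{equation}\label{twist}
J_{21}(P)^{-1}R^0(\xi)J_{12}(P)=R^+(\xi).
\end{equation}
Together with (\ref{fus}) for $k=2$, this gives (\ref{RLL}).

Assume (\ref{nonres}) and take $k=n$, $\zeta_a=q^{-2(a-1)/n}\zeta$. Then ${\bf J}_n(P)$ and ${\bf J}_n(P^*)$ are regular and invertible. By (\ref{coc}), ${\bf J}_n$ is $J_{a,a+1}$ multiplied on the left by an operator that acts on the factors $a,a+1$ through the coproduct. That operator preserves the submodule $\ker\bar R^0_{a,a+1}$. By (\ref{twist}), ${\bf J}_n(P)^{-1}$ therefore maps $\ker\bar R^0_{a,a+1}$ onto $\ker\bar R_{a,a+1}$. So the joint kernel is a line, and we may take $\Omega(p)={\bf J}_n(P)^{-1}\Omega_0$. By (F4), $L_X\Omega_0=\Omega_0$. Now (\ref{fus}) gives (\ref{qdet}).

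\subsection{The Gram determinant}

For a word $I$ of degree $d$ and $u\in U^\pm_d$, consider the matrix element of $u$ on $V(\zeta_1)\otimes\dots\otimes V(\zeta_k)$ in row $(a_j)$ and column $(a_j\pm m_j)$. Let $\phi^\pm_I(u)$ be its coefficient of $\prod\zeta_j^{\pm m_j}$. In the other columns this coefficient is zero. Put $\|I\|=\sum m_j^2$. The next lemma is proved in Appendix B.

\begin{lemma}
The $\phi^+_I$ with $I$ reduced form a basis of $(U^+_d)^*$. For any word $I'$, the functional $\phi^+_{I'}$ is a combination of those with $\|I\|\ge\|I'\|$. The same holds for $\phi^-$, with the reduced words read backwards.
\end{lemma}

\begin{proof}[Proof of Theorem 2]
The right factor of (\ref{L}) acts trivially on $|\lambda\rangle$, and the left factor acts trivially on $\langle\lambda|$. Recall also that $J=\sigma\hJ$. So the coefficients labelled by a word $I$ in $L_X|\lambda\rangle$ and in $P^{*-d}\langle\lambda|L_X$ are
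\[
x_I=(1\otimes\phi^+_I)\hJ(P)^{-1}|\lambda\rangle,\qquad x'_I=\langle\lambda|(\phi^-_I\tau\otimes1)\hJ(P^*),
\]
up to nonzero factors independent of the nome. These factors come from $\Pi$ and from the shift $X\to X'$.

Let $I$ be reduced, with exponents $m_1\ge\dots\ge m_k$. In (\ref{fus}) the two outer factors are series in the $\zeta_{a+1}/\zeta_a$ with constant term $1$. Hence $|I\rangle$ is that multiple of $x_I$ plus a combination of vectors $x_{I'}$. The exponents of each such $I'$ have the form $m'_a=m_a+l_a-l_{a-1}$, where $l_a\ge0$, $l_0=l_k=0$, and some $l_a>0$. For these words
\[
\|I'\|-\|I\|=\sum_a(m'_a-m_a)^2+2\sum_al_a(m_a-m_{a+1})>0 .
\]
By Lemma 4, the $|I\rangle$ are obtained from the $x_I$ with $I$ reduced by a triangular matrix. Its diagonal is nonzero and independent of the nome. The same argument applies to the $\langle I|$ and the $x'_I$, where the exponents increase from left to right.

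By Lemmas 1(ii) and 4, the elements $(1\otimes\phi^+_I)\hJ(P)^{-1}$ form a basis of $U^-_d$. Likewise the $(\phi^-_I\tau\otimes1)\hJ(P^*)$ form a basis of $U^+_d$. This proves the statements on spanning and independence. It also shows that, up to a nonzero factor independent of the nome, the Gram determinant is
\[
\det\hJ_d(P^*)\cdot{\rm Sh}_d(\lambda)\cdot\det(\hJ^{-1})_d(P).
\]
Lemma 2 completes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem 1]
Every $U$-submodule is stable under $L$. Conversely, let $M$ be irreducible over $U$, and take a nonzero vector whose top component has degree $d$. The $\langle I|$ of degree $d$ span $\langle\lambda|U^+_d$, so one of them is nonzero on that component. The corresponding monomial in the $L_a[m]$ kills the lower components. It therefore maps our vector to a nonzero multiple of $|\lambda\rangle$. By Theorem 2, $|\lambda\rangle$ generates $M$.
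\end{proof}

\subsection{Vertex operators}

Let $M$ and $M''$ be the initial and final modules in a product of two vertex operators. The identities for $Y_3$, $Y_1$ and $Y_2$ give
\begin{align*}
\Phi_1\Phi_2&=J_{12}(P)^{-1}J_{M'',12}(P)^{-1}\,\Phi^0_1\Phi^0_2,\\
\Psi^*_1\Psi^*_2&=\Psi^{*0}_1\Psi^{*0}_2\,J_{12,M}(P^*)J_{12}(P^*),\\
\Psi^*_1\Phi_2&=J_{M''2}(P)^{-1}\,\Psi^{*0}_1\Phi^0_2\,J_{1M}(P^*).
\end{align*}
By definition, $\Phi_2\Psi^*_1$ has the same outer factors as the last line. As in \cite{JKOS}, it follows from (\ref{twist}) that the trigonometric exchange relations carry over. The matrix $R^0$ becomes $R^+$ for type I and $R^{*+}$ for type II, and the mixed relation is unchanged. Whenever $\check R$ is proportional to $\Phi^0(\zeta)\Psi^{*0}(q^{-c/n}\zeta)$, as in Miki's construction at level one \cite{Miki}, $L(\zeta)$ is proportional to $\Phi(\zeta)\Psi^*(q^{-c/n}\zeta)$. For $c=1$ this is the form of $L$ used in \cite{FHSY}.

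\begin{proof}[Proof of Theorem 3]
Iterating the first identity gives
\[
\Phi_1\cdots\Phi_k={\bf J}_k(P)^{-1}J(P)^{-1}\Phi^0_1\cdots\Phi^0_k,
\]
where $J(P)^{-1}$ acts on the final module tensored with $X$. The vector $v=\Phi^0_1\cdots\Phi^0_k|\lambda\rangle$ is killed by all $\Delta(E_i)$. Hence, for $u\in U^+$,
\[
(1\otimes u)v=\sum(S(u_{(1)})\otimes1)\Delta(u_{(2)})v=(S(u)\otimes1)v .
\]
So $J(P)^{-1}v=Qv$, which is the first assertion.

For the determinant, write $J(P^*)=\sum y'\otimes u'$ and put $Q'=\sum S(y')u'$. By (\ref{coc}),
\[
J_{12}(P^*)J_{23}(P)^{-1}=\bigl[(\Delta\otimes1)J(P)\bigr]^{-1}(1\otimes\Delta)J(P^*).
\]
Apply the map $x_1\otimes x_2\otimes x_3\mapsto S(x_1)x_2S(x_3)$. On $M_d$ only finitely many components contribute. The left side gives $Q'Q$, and the right side gives $1$ by the antipode axiom. So it suffices to find $\det Q'$.

Grade $U^-\otimes M$ by total degree, and define
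\[
\Xi(y\otimes m)=\Delta(y)J(P^*)(1\otimes m).
\]
We compute $\det\Xi$ in total degree $d$ in two ways. The sign $\doteq$ means equality up to a nonzero factor independent of $P$, with $\gamma$ fixed. Triangularity refers to the degree in $U^-$.

First, $\Xi=\Xi_0\Xi_1$, where
\[
\Xi_0(y\otimes m)=\Delta(y)(1\otimes m),\qquad \Xi_1(y\otimes m)=\sum yy'_{(1)}\otimes S(y'_{(2)})u'm .
\]
The map $\Xi_0$ is triangular with invertible diagonal, and it does not depend on $P$. The map $\Xi_1$ is block triangular with diagonal blocks $1\otimes Q'$. Hence
\begin{equation}\label{first}
\det\Xi\doteq\prod_k\det(Q'|_{M_{d-k}})^{N(k)} .
\end{equation}

Second, take the operators ${\bf D}_i$ of Lemma 3 with $x=P^*$. Let $\Upsilon$ send $v\in U^-\otimes M$ to the family of vectors
\[
(\epsilon\otimes1){\bf D}_{i_k}\cdots{\bf D}_{i_1}v\in M_{d-k},
\]
where $0\le k\le d$ and ${\bf i}$ runs over the rows of $\Gamma_k$. On $U^-_l\otimes M_{d-l}$ these vectors vanish for $k<l$. For $k=l$ they are given by $\Gamma_k(P^*)\otimes1$, followed by a product of the $\bK_i$. By (\ref{inter}), $\Upsilon\Xi$ sends $y\otimes m$ to the vectors $(D^P_{i_k}\cdots D^P_{i_1}y)\,m$. For $y\in U^-_l$ these vanish if $k>l$, and for $k=l$ they are given by $\Gamma_k(P)\otimes1$. So $\Upsilon$ and $\Upsilon\Xi$ are both block triangular, and Lemma 2 gives
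\begin{equation}\label{second}
\det\Xi\doteq\prod_k\bigl(Z_k(p)/Z_k(p^*)\bigr)^{\dim M_{d-k}} .
\end{equation}

The right sides of (\ref{first}) and (\ref{second}) both equal $1$ at $P=0$, so they coincide. Since $N(0)=1$, these equations determine $\det Q'|_{M_d}$ recursively in $d$. For all $j$ and $m$,
\[
\sum_kN(k)\dim M_{d-k-jm}=\sum_kN(k-jm)\dim M_{d-k}.
\]
Hence the solution is the reciprocal of the product in the theorem. Finally, $Q$ and ${\bf J}_k$ are invertible, which gives the last assertion.
\end{proof}

\noindent{\bf Remark.} Here is a check for $n=2$, $c=1$, where $M_0$, $M_1$ and $M_2$ are lines. Put $x=\zeta_2/\zeta_1$. On $v_0\otimes v_1+v_1\otimes v_0$ the operator $J_{12}(P)$ has the eigenvalue
\[
\bar\beta(x)=\frac{(-pqx;p)}{(-pq^{-1}x;p)}\prod_{k\ge1}f(p^kx^2)^{-1},
\]
which is the function $\bar\beta$ of \cite{F1}. Dividing the trigonometric two-point function \cite{JM} by it gives
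\[
\frac{(q^2x^2;q^4)}{(1+qx)(q^4x^2;q^4)\bar\beta(x)}
=1-q\,\frac{1-p^*}{1-p}\,x+\frac{q^4}{1+q^2}\,\frac{(1-p^*)(1-p^{*2})}{(1-p)(1-p^2)}\,x^2+\cdots .
\]
The factors that depend on the nome are the values of $\det Q$ in degrees $1$ and $2$ given by Theorem 3.

\section*{Discussions}

The two determinants have no zeros or poles in the nome when $|p|,|p^*|<1$. A formal series argument shows only that the monomials are independent for generic $p$. Theorems 2 and 3 show that nothing degenerates on any curve relating $p$ and $q$. This includes the Ising point and the other special nomes of \cite{Shi}. The condition (\ref{nonres}) enters only in the normalization of the quantum determinant.

At $P=0$, formula (\ref{L}) is the trigonometric $L$-operator $\Theta^{-1}\Pi$. For $P\ne0$, Lemma 1(iii) expresses the twistor on a highest weight module through finite matrices that are polynomial in $P$. This gives one answer to the question raised in \cite{JKOS}.

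Our formula is less compact than the level one integrals of \cite{FHSY}. Each matrix element of $L$ is a finite sum, but the number of current modes involved grows with the degree. We have not written $L(\zeta)$ on $M$ as a fixed number of integrals of exponentials. We also do not know the eigenvalues of $Q$, and we have not evaluated the traces that give correlation functions.

\section*{Appendix}
\subsection*{A. The twisted R-matrix}

We prove (\ref{twist}) by Belavin's characterization of his matrix \cite{Bel}. Let $H=h^{-\kappa}$, so that $Hv_a=v_{a+\kappa}$. Let $C$ act on $v_a\otimes v_b$ by $q^{-B(\varepsilon_a,\varepsilon_b)}$. By (\ref{Bform}), $H_1^{-1}CH_1=C_{21}^{-1}$. By (F3),
\begin{equation}\label{A1}
\Theta_{21}^{-1}C=q^{\frac1n-1}f(z)\bar R^0(\xi),\qquad C_{21}^{-1}\Theta_{12}=q^{1-\frac1n}f(1/z)^{-1}\bar R^0(\xi).
\end{equation}
On $V(\zeta)$ the map $\sigma$ is conjugation by $H$ together with $\zeta\to\zeta/P$. Also $\Theta$ commutes with $H\otimes H$. So, with $k$ increasing to the right,
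\begin{equation}\label{A2}
J_{12}(\xi)=\prod_{k\ge1}H_1^k\Theta_{12}(P^{-k}\xi)H_1^{-k},\qquad
J_{21}(\xi)=\prod_{k\ge1}H_1^{-k}\Theta_{21}(P^k\xi)H_1^k .
\end{equation}
The $k$-th factors are $1+O(P^k)$, so both products converge.

Let $\tilde R=J_{21}^{-1}\Theta_{21}^{-1}CJ_{12}$ be the left side of (\ref{twist}). The factors $f$ in (\ref{A1}) and (\ref{A2}) collect into the scalar in (\ref{Rplus}). Let $\hat R$ be $\tilde R$ divided by that scalar. It has the following four properties.
\begin{enumerate}
\item It is an ordered product of constant matrices and conjugates of the $\bar R^0(P^k\xi)$, each $k\in\Z$ occurring once. So it has at most simple poles, at $z\in q^{-2}p^{\Z}$.
\item It commutes with $g\otimes g$ and $h\otimes h$, and $\hat R(\omega\xi)=g_1^{-1}\hat R(\xi)g_1$. Indeed, every factor has the corresponding properties.
\item If $q^2\notin p^{\Z}$, the products (\ref{A2}) without their scalar factors are invertible at $\xi=1$, and they are exchanged by the flip. Hence $\hat R(1)=\flip$.
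\item $\hat R(P\xi)=q^{2-2/n}H_1\hat R(\xi)H_1^{-1}$.
\end{enumerate}
To see the last property, note that (\ref{A2}) gives
\[
J_{12}(P\xi)=H_1\Theta_{12}(\xi)J_{12}(\xi)H_1^{-1},\qquad \Theta_{21}(P\xi)J_{21}(P\xi)=H_1J_{21}(\xi)H_1^{-1}.
\]
Therefore, by (\ref{A1}),
\[
\tilde R(P\xi)=H_1J_{21}^{-1}C_{21}^{-1}\Theta_{12}J_{12}H_1^{-1}=\frac{q^{2-2/n}}{f(z)f(1/z)}\,H_1\tilde R(\xi)H_1^{-1}.
\]
The scalar in (\ref{Rplus}) is multiplied by $1/(f(z)f(1/z))$ under $z\to pz$, which proves property 4.

By property 2, $\hat R=\sum_\alpha\psi_\alpha(u)I_\alpha\otimes I_\alpha^{-1}$, where $u=vw$. Properties 2, 4 and 3 say that
\[
\psi_\alpha(u+1)=\omega^{\alpha_1}\psi_\alpha(u),\qquad \psi_\alpha(u+rw)=q^{2-2/n}\omega^{-\kappa\alpha_2}\psi_\alpha(u),\qquad \psi_\alpha(0)=1/n .
\]
By property 1 the only possible poles are simple poles at $u\equiv-w$. The coefficients in (\ref{bel}) have all these properties. The ratio of $\psi_\alpha$ to the corresponding coefficient is thus an elliptic function with at most one simple pole in a period cell. It is constant, and equals $1$ at $u=0$. So $\hat R=\bar R$. The case $q^2\in p^{\Z}$ follows by continuity in $P$.

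\subsection*{B. Proof of Lemma 4}

We treat $\phi^+$. Write $\equiv$ for equality modulo functionals $\phi^+_{I'}$ with strictly larger $\|I'\|$. The functionals satisfy three kinds of relations.

(a) Deleting a letter with $m_j=0$ multiplies $\phi^+_I$ by a nonzero number. Indeed, only a product of the $K_i$ acts in that tensor factor, and it is determined by $I$.

(b) Interchanging two adjacent letters $(a,m)$ and $(b,m')$ multiplies $\phi^+_I$ by a nonzero number, up to $\equiv$. To see this, assume $m\le m'$. Write down the intertwining property of $\bar R^0(\zeta_j/\zeta_{j+1})$ in these two factors. Expand it in powers of $\zeta_j/\zeta_{j+1}$ and take the coefficient of $\zeta_j^m\zeta_{j+1}^{m'}$. The constant term of $\bar R^0$ is diagonal and invertible, and it gives the two words in question. The other terms have exponents $m-l$ and $m'+l$ with $l\ge1$, in some order. They have larger norm.

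(c) If $I$ contains consecutive letters $(0,m),\dots,(n-1,m)$ with $m\ge1$, then $\phi^+_I\equiv0$. To see this, give these $n$ factors the spectral parameters in (F4), and apply $u$ to a vector that has $\Omega_0$ in them. The result does not depend on $\zeta$. Take its coefficient of $\zeta^{nm}$ in the row $(0,\dots,n-1)$. This is a relation among words whose $n$ exponents have sum $nm$. The word with all exponents equal to $m$ has a nonzero coefficient, because $a\mapsto a+m$ is a permutation. All the others have larger norm.

Since $\|I\|\le d^2$, descending induction on the norm writes every $\phi^+_{I'}$ as a combination of reduced $\phi^+_I$ with $\|I\|\ge\|I'\|$. For words with all $m_j=1$, the functional $\phi^+_I$ is a nonzero multiple of the Drinfeld pairing with a monomial in the $F_i$, and all monomials arise in this way. By (F1) these functionals span $(U^+_d)^*$. So the $N(d)$ reduced functionals span a space of dimension $N(d)$, and they form a basis.

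For $\phi^-$ the proof is the same. In (b) one expands $\bar R^0$ at $\xi=\infty$, where it is again diagonal and invertible. By (b), the letters may be put in either order.

\end{document}
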